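\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Boundary regularity of Hessian eigenfunctions\\ on nonconvex domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
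\maketitle

\begin{abstract}
We show that the $2$-Hessian eigenfunction of every smooth bounded strictly mean convex domain in $\R^n$, $n\ge3$, is smooth up to the boundary, even where the linearized operator degenerates. For all $2\le k<n$ and all smooth bounded strictly $(k-1)$-convex domains, we characterize the boundary points near which the linearized operator is uniformly elliptic, and we prove smoothness near them. These include all points with at least $k$ nonzero principal curvatures.
\end{abstract}

\section{Introduction}

For $M\in\Sym(n)$, let $\sigma_j(M)$ be the $j$th elementary symmetric function of its eigenvalues, and put $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. A smooth bounded domain $\Omega\subset\R^n$ is \emph{strictly $(k-1)$-convex} if its second fundamental form $\II_q$, with the sign that is positive on balls, belongs to $\Gamma_{k-1}$ at every $q\in\partial\Omega$. For $k=2$ this means positive mean curvature. On such a domain, Wang \cite{Wang94}, \cite[Theorem~6.2]{Wang09} found a unique $\lambda>0$ for which
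\begin{equation}\label{eq:eigen}
\begin{cases}
\sigma_k(D^2u)=\lambda(-u)^k,\quad D^2u\in\Gamma_k,\quad u<0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
has a solution $u\in C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$. This eigenfunction is unique up to a positive factor.

The equation degenerates on $\partial\Omega$, so the classical theory does not give $u\in C^\infty(\ov\Omega)$. For the Monge--Amp\`ere case $k=n$, introduced by Lions \cite{Lions}, boundary smoothness is due to Hong, Huang and Wang \cite{HHW} in the plane. Le and Savin \cite{LS} obtained it in all dimensions, using Savin's localization theorem \cite{SavinBoundary}. The intermediate range was recorded as open in \cite{HeHuang}.

The closest earlier result is that of Qiu and Yan \cite[Theorem~1.1]{QY}. For $2\le k<n$ and \emph{uniformly convex} $\Omega$, they proved that the linearized operator is uniformly elliptic, and deduced that $u\in C^\infty(\ov\Omega)$. They also observed that these two conclusions cannot both hold on all strictly mean convex domains \cite[Example~1.5]{QY}.

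Here we work on all the domains of Wang's theorem. Write
\[
F(M)=\bigl(\partial\sigma_k(M)/\partial M_{ij}\bigr)
\]
for the Newton tensor and $\nu$ for the outer normal. We shall see that the function $u_\nu$ on $\partial\Omega$ has one-sided directional derivatives $u_\nu'(q;e)$. Define
\begin{equation}\label{eq:Sigma}
\Sigma=\bigl\{q\in\partial\Omega:\ \rank\II_q=k-1,\ \ u_\nu'(q;e)=0\ \text{for all }e\in\ker\II_q\bigr\}.
\end{equation}
Note that $k-1$ is the least possible rank of $\II_q$.

\begin{theorem}\label{thm:main}
Let $2\le k<n$, let $\Omega\subset\R^n$ be a smooth bounded strictly $(k-1)$-convex domain, and let $u\in C^\infty(\Omega)\cap C^{1,1}(\ov\Omega)$ solve \eqref{eq:eigen}.
\begin{enumerate}
\item[\textup{(i)}] Each $q\in\partial\Omega\setminus\Sigma$ has a neighborhood in $\ov\Omega$ on which $u$ is smooth and $F(D^2u)$ is uniformly positive definite. For $q\in\Sigma$,
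\[
\liminf_{x\to q}\lambda_{\min}\bigl(F(D^2u(x))\bigr)=0.
\]
\item[\textup{(ii)}] If $k=2$, then $u\in C^\infty(\ov\Omega)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:rank}
In the same setting, suppose that $\rank\II_q\ge k$ for all $q\in\partial\Omega$. Then $u\in C^\infty(\ov\Omega)$ and $F(D^2u)\ge\theta I$ in $\Omega$ for some $\theta>0$.
\end{corollary}

Part (ii) settles the smoothness question for $k=2$ with no hypothesis beyond that of the existence theorem. Corollary~\ref{cor:rank} contains the theorem of \cite{QY}. For $k\ge3$ we do not prove smoothness at points of $\Sigma$; see Remark~\ref{rem:open}.

\begin{example}
Corollary~\ref{cor:rank} applies to every strictly $k$-convex domain. Thin tubes around closed connected submanifolds of codimension at least $k+1$ are of this kind.
\end{example}

\begin{example}
Let $k=2$ and $\Omega=\{(\sqrt{x_1^2+x_2^2}-R)^2+x_3^2<1\}\subset\R^3$ with $R>2$. This solid torus is strictly mean convex. The rank of $\II$ equals one exactly on the two circles $x_3=\pm1$, and there its kernel is tangent to the circles. By uniqueness $u$ is rotationally symmetric, so $\Sigma$ consists of these circles. Uniform ellipticity fails along them, yet $u\in C^\infty(\ov\Omega)$.
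\end{example}

The argument of \cite{QY} rests on showing that boundary blow-ups are quadratic polynomials. When $\rank\II_q=k-1$, the limiting problem has other solutions.

\begin{example}\label{ex:wedge}
The convex $C^{1,1}$ function $V=\frac12(|x_1|-x_n)_+^2$ satisfies $\sigma_2(D^2V)=0$ in $\{x_n>0\}$ and equals $x_1^2/2$ on $\{x_n=0\}$. It vanishes on a wedge, and its normal derivative has a corner at the origin.
\end{example}

Our proof has three ingredients. The first is a one-sided bound for tangential second derivatives. It is obtained with rotation fields, in the manner of Ivochkina, Trudinger and Wang \cite{ITW}, and it reduces the classification of blow-ups outside $\Sigma$ to the Hopf lemma. The second is a finer blow-up at points of $\Sigma$, which excludes the behavior in Example~\ref{ex:wedge}. It uses the hodograph and partial Legendre transforms, a combination employed for $k=n$ in \cite{LS}. See \cite{GP} for partial Legendre transforms of other equations, and \cite{SavinBoundary} for related barrier arguments.

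The third ingredient is Theorem~\ref{thm:pert}, a small perturbation theorem at a boundary where ellipticity is lost in one direction. It builds on Savin's interior theorem \cite{Savin} and on approximation by polynomials as in \cite{Caffarelli,LZ}. The iteration runs on ellipsoids modeled on the balls of Fefferman and Phong \cite{FP}.

Section~\ref{sec:algebra} contains the matrix lemmas, and Section~\ref{sec:pert} the perturbation theorem. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:elliptic} and~\ref{sec:two}.

\section{Algebraic preliminaries}\label{sec:algebra}

We use the following standard facts \cite{Wang09}. The cone $\Gamma_k$ is convex, is a component of $\{\sigma_k>0\}$, and contains the positive definite matrices. On $\ov\Gamma_k$ the function $\sigma_k^{1/k}$ is superadditive and the Maclaurin inequalities hold. Moreover $F>0$ on $\Gamma_k$, and
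\begin{equation}\label{eq:garding}
\tr\bigl(F(M)M'\bigr)\ge0\qquad(M,M'\in\ov\Gamma_k).
\end{equation}
Taking for $M$ a projection of rank $k-1$, we see that $M'\in\ov\Gamma_k$ has nonnegative trace on every subspace of dimension $n-k+1$.

The degeneracy criterion in the next lemma is a case of \cite[Theorem~2.5]{TWX}; see also \cite[Lemma~2.1]{QY}.

\begin{lemma}\label{lem:block}
Let $2\le k<n$.
\begin{enumerate}
\item[\textup{(i)}] Let $B\in\Sym(n-1)$ lie in $\Gamma_{k-1}$, and let $b\in\R^{n-1}$. There is $c_b$ such that $M(c)=\left(\begin{smallmatrix}B&b\\b^T&c\end{smallmatrix}\right)$ satisfies
\[
M(c)\in\Gamma_k\iff\sigma_k(M(c))>0\iff c>c_b.
\]
For $M_b=M(c_b)$ we have $F(M_b)>0$, unless $\rank B=k-1$ and $b\perp\ker B$.
\item[\textup{(ii)}] If $M\in\ov\Gamma_k$ and $F(M)>0$, then $M$ has positive trace on every subspace of dimension $n-k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
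(i) For $j\le k$, the function $\sigma_j(M(c))$ is affine in $c$ with slope $\sigma_{j-1}(B)>0$. Thus $M(c)\in\Gamma_k$ for large $c$, and the equivalences follow.

Suppose $F(M_b)$ is singular. We can then delete one eigenvalue of $M_b$ so that the remaining vector $\mu\in\R^{n-1}$ has $\sigma_{k-1}(\mu)=0$. It follows that $\sigma_k(\mu)=\sigma_k(M_b)=0$. So the derivative of order $n-1-k$ of $\prod(s+\mu_i)$ has a multiple root at $0$. As all roots are real, Rolle's theorem shows that the polynomial itself vanishes there to order at least $n-k+1$. Hence $\rank M_b\le k-1\le\rank B$, which forces $\rank B=k-1$ and $b\perp\ker B$.

(ii) Suppose the trace vanishes on such a subspace. Choose $Z\in\Sym(n)$ with negative trace on it and with $\tr(F(M)Z)>0$. Since $\sigma_j(M)>0$ for $j<k$, we have $M+sZ\in\Gamma_k$ for small $s>0$. This matrix has negative trace on the subspace, which is impossible.
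\end{proof}

The second lemma describes $\sigma_2$ after a Legendre transform in one variable. Let $k=2$, so that $F(A)=\sigma_1(A)I-A$. Fix $\kappa\in\R$, $f\ge0$ and an $n\times n$ matrix $J$. For $S\in\Sym(n)$ put
\[
S=\begin{pmatrix}W&b^T\\b&-N\end{pmatrix}\ \ (W\in\R),\qquad
\omega=J^T\begin{pmatrix}1\\-b\end{pmatrix},\qquad
A=J^T\diag(-\kappa,N)J,
\]
and define
\begin{equation}\label{eq:G}
G(S)=W\bigl(f-\sigma_2(A)\bigr)-\omega\cdot F(A)\omega .
\end{equation}
For $W\ne0$ set $M(S)=W^{-1}\omega\omega^T+A$. Then $G(S)=W(f-\sigma_2(M(S)))$. By the \emph{lower block} of a matrix we mean its lower right block of size $n-1$.

\begin{lemma}\label{lem:legendre}
For every $\Lambda$ there is $c>0$ such that the following hold when $|S|,|\kappa|,f\le\Lambda$ and $|W|,|J-I|<c$.
\begin{enumerate}
\item[\textup{(i)}] Let $S^*$ be any matrix with $W^*>0$, $M(S^*)\in\Gamma_2$ and $\sigma_2(M(S^*))=f$. Then $S\ge S^*$ implies $G(S)\ge0$, and $S\le S^*$ implies $G(S)\le0$.
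\item[\textup{(ii)}] The lower block of $a=\partial_SG(S)$ is at least $cI$. If $G(S)=0$, then $a\ge0$ and $\det a\ge cf$. If also $W=0$, then $\det a$ is comparable to $f+|A'|^2$, where $A'$ is the restriction of the form $A$ to $\omega^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=M(S)$ and $M^*=M(S^*)$. For small $c$ we have $\sigma_1(WM)=|\omega|^2+W\tr A>0$.

(i) If $Je=(x,z)$, then $e\cdot Me$ is the critical value of
\[
\pi\longmapsto2\pi x-(\pi,z)\cdot S(\pi,z)-\kappa x^2 .
\]
It is attained at $\pi=(x-b\cdot z)/W$, and it is a maximum if $W>0$. Thus $S\mapsto M(S)$ reverses order on $\{W>0\}$.

If $S\ge S^*$ and $G(S)<0$, then $M\in\Gamma_2$, $M\le M^*$ and $\sigma_2(M)>f$, a contradiction. If $S\le S^*$ and $W>0$, then $M\ge M^*$, so $G(S)\le0$.

Suppose that $S\le S^*$, $W<0$ and $G(S)>0$. Then $-M\in\Gamma_2$, so $M^*-M$ lies in $\Gamma_2$ and has positive trace on every hyperplane. But the two critical points coincide for $e$ in some hyperplane, and there
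\[
e\cdot(M^*-M)e=(\pi,z)\cdot(S-S^*)(\pi,z)\le0 .
\]
This is a contradiction. The case $W=0$ follows by decreasing $W$ slightly.

(ii) Let $\vartheta=(\pi,\eta)$ and $\bar\eta=J^T(0,\eta)$. Differentiation of $G$ along $\vartheta\vartheta^T$ gives
\[
\vartheta\cdot a\vartheta=|\omega|^2|\bar\eta|^2-(\omega\cdot\bar\eta)^2+W\bar\eta\cdot F(A)\bar\eta
+2\pi\bar\eta\cdot F(A)\omega+\pi^2(f-\sigma_2(A)).
\]
Taking $\pi=0$ proves the first claim. Consequently $\det a$ is comparable to the minimum of this form on $\{\pi=1\}$.

Let $G(S)=0$ and $W\ne0$. The derivative of $M$ is $-W^{-2}ee^T$, where $e=W\bar\eta+\pi\omega$ and $|e|\ge c|\pi|$. For $Y=WM$ we have $\sigma_1(Y)^2-|Y|^2=2W^2f$, so $F(Y)\ge(\sigma_1(Y)-|Y|)I\ge cW^2fI$. Hence
\[
\vartheta\cdot a\vartheta=W^{-2}e\cdot F(Y)e\ge cf\pi^2 .
\]

Let $G(S)=0$ and $W=0$, so that $\tr A'=0$. Denote projection onto $\omega^\perp$ by $\perp$, and put $\gamma=(A\omega)^\perp/|\omega|$. Then $F(A)\omega=-|\omega|\gamma$ and $\sigma_2(A)=-|\gamma|^2-\frac12|A'|^2$. Therefore
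\[
\vartheta\cdot a\vartheta=\bigl||\omega|\bar\eta^\perp-\pi\gamma\bigr|^2+\pi^2\bigl(f+\tfrac12|A'|^2\bigr).
\]
Since $\eta\mapsto\bar\eta^\perp$ is onto $\omega^\perp$, the remaining claims follow.
\end{proof}

\section{A perturbation theorem at a degenerate boundary}\label{sec:pert}

In this section $X=(p,z)\in\R\times\R^{n-1}$, the last coordinate is $t$, and a superscript $+$ denotes intersection with $\{t>0\}$. For a function $G(S,\eta,X)$ on a set $\cU\subset\Sym(n)\times\R^n\times\R^n$, write $G[\varphi]=G(D^2\varphi,D\varphi,X)$. We call $w\in C^2$ a \emph{contact solution} of $G=0$ if, whenever $(S,Dw(X),X)\in\cU$,
\[
S\ge D^2w(X)\Rightarrow G(S,Dw(X),X)\ge0,\qquad
S\le D^2w(X)\Rightarrow G(S,Dw(X),X)\le0 .
\]
No bound on $D^2w$ is assumed.

\begin{theorem}\label{thm:pert}
Let $\cU$ be a closed ball centered at the origin, let $G_l\to G_\infty$ in $C^\infty(\cU)$, and put $a_l=\partial_SG_l$. Assume:
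\begin{enumerate}
\item[\textup{(H1)}] $G_\infty(0,0,X)=0$;
\item[\textup{(H2)}] on $\cU$ we have $a_l\ge0$ and $\det a_l\ge c_lt^2$ with $c_l>0$, and the lower block of $a_l$ is at least $cI$ with $c>0$ independent of $l$;
\item[\textup{(H3)}] either $\inf c_l>0$, or the function $X\mapsto\det a_\infty(0,0,X)$ is independent of $p$, vanishes at $0$, and has there a Hessian of rank at least two.
\end{enumerate}
Let $w_l\in C^\infty(B_\delta^+)\cap C(\ov{B_\delta^+})$ be contact solutions of $G_l=0$ that vanish on $\{t=0\}$ and tend to zero uniformly. Then, for large $l$, $w_l$ is smooth up to $\{t=0\}$ near the origin.
\end{theorem}

\subsection{Interior and linear estimates}

We use Savin's theorem \cite[Theorem~1.3]{Savin} in the following form. Let $\cF(S,\eta,X)$ be continuous on $\Sym(n)\times\R^n\times B_1$ and nondecreasing in $S$, with $\cF(0,0,X)=0$. Suppose that $\|\cF\|_{C^2}\le C$ and $\partial_S\cF\ge I/C$ on $\{|S|,|\eta|\le2\}$. Then there are $c_1,\alpha>0$, depending on $n$ and $C$, such that every viscosity solution with $|\psi|\le c_1$ has $\|\psi\|_{C^{2,\alpha}(B_{1/2})}\le1$.

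\begin{lemma}\label{lem:interior}
Let $N\ge4$. Let $\cF_i$ be smooth on sets exhausting $\Sym(n)\times\R^n\times\ov B_1$, and suppose that they converge in $C^N_{\rm loc}$ to $\tr(a(X)S)+b(X)\cdot\eta+R(X)$, with $a>0$ on $\ov B_1$. If $\psi_i$ are uniformly bounded contact solutions of $\cF_i=0$ in $B_1$, then $\|\psi_i\|_{C^N(B_{1/4})}$ is bounded for large $i$.
\end{lemma}

\begin{proof}
As in \cite[Section~3.3]{QY}, we first subtract an exact solution. For large $i$, Schauder theory and the contraction principle give solutions of $\cF_i[\psi_i^0]=0$ that are bounded in $C^{4,1/2}(\ov B_1)$. For fixed $\Lambda$, the function $\psi=(\psi_i-\psi_i^0)/\Lambda$ is a contact solution for
\[
\cF(S,\eta,X)=\Lambda^{-1}\cF_i(D^2\psi_i^0+\Lambda S,D\psi_i^0+\Lambda\eta,X).
\]
These operators vanish at $(0,0,X)$ and tend to $\tr(aS)+b\cdot\eta$ in $C^2_{\rm loc}$. For large $i$, their structure constants are therefore independent of $\Lambda$.

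It remains to extend $\cF$ monotonically. Let $C$ bound $|\cF|$ and $\tr\partial_S\cF$ for $|S|,|\eta|\le2n$, and let $\ell(Z)=\max(\lambda_{\max}(Z),0)$. Suppressing $\eta$ and $X$, set
\[
\widehat\cF(M)=\sup_{|S|\le2}\bigl[\cF(S)-C\ell(S-M)\bigr]_+-\sup_{|S|\le2}\bigl[-\cF(S)-C\ell(M-S)\bigr]_+ .
\]
Multiply by a cutoff in $\eta$ that equals one on $B_2$ and vanishes outside $B_3$. The result is continuous and nondecreasing in $M$, and it equals $\cF$ for $|M|,|\eta|\le2$.

Both suprema vanish at $(D^2\psi,D\psi,X)$. For the first, note that the bracket is nonpositive if $\ell=\ell(S-M)\ge1$; if $\ell<1$, apply the contact property to $S-\ell I\le M$. The second is symmetric. So Savin's theorem applies once $\Lambda$ is large, and Schauder estimates finish the proof.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $L=a^{ij}(z)\partial_{ij}+\gamma\partial_p$, where $\gamma$ is constant, $a\ge0$ in $B_1$, the lower block of $a$ is $I$, the entries $a^{1j}$ with $j>1$ are affine, and $a^{11}$ is a polynomial of degree at most two. Suppose that all coefficients are bounded by $\Lambda$ and that $\sup_{B_1}\det a\ge1/\Lambda$. For every $K$ there is $E=E(n,K)\ge K$ with the following property. If $|\psi|\le t$ and $L\psi=R$ in distributions in $B_{3/4}^+$, with $\|R\|_{C^{E-1}}\le1$, then
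\[
\|\psi\|_{C^{K+1}(B_{1/2}^+)}\le C(n,K,\Lambda).
\]
\end{lemma}

\begin{proof}
After mollifying in $p$, we may assume that $\psi$ is smooth in $p$. Since $L+\partial_{pp}$ is uniformly elliptic, $\psi$ and its $p$-derivatives are then locally $H^2$ up to $\{t=0\}$. We have $L=\partial_i(a^{ij}\partial_j)+\gamma'\partial_p$ with $\gamma'$ constant. For a cutoff $\chi$ and $\varphi=\chi\psi$, extended by zero to $t<0$, integration by parts gives
\[
\int a^{ij}\varphi_i\varphi_j\le C\int_{(\operatorname{supp}\chi)^+}(\psi^2+R^2).
\]
Take the Fourier transform in $p$, with dual variable $\tau$, and let $\alpha=(a^{1j})_{j>1}$. The left side becomes
\[
\iint|(D_z+\mathrm i\tau\alpha)\hat\varphi|^2+\tau^2\det a\,|\hat\varphi|^2
\ \ge\ \iint\bigl|D_z|\hat\varphi|\bigr|^2+\tau^2\det a\,|\hat\varphi|^2 .
\]
The nonnegative polynomial $\det a$ has degree at most two. It is therefore at least $ch^2$ on half of any cube of side $h$ in the unit ball. For large $|\tau|$, apply the Poincar\'e inequality on cubes of side $|\tau|^{-1/2}$. This gives
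\[
\iint|\tau||\hat\varphi|^2\le C\int_{(\operatorname{supp}\chi)^+}(\psi^2+R^2).
\]
The difference operator $\Delta_h$ of step $h$ in $p$ commutes with $L$. Applying the estimate to iterated differences on shrinking half-balls, we obtain $\|\Delta_h^j\psi\|_{L^2}\le C|h|^{j/2}$ for $j\le E$. This bounds $\partial_p^i\psi$ in $L^2$ for $i<E/2$. If $E$ is large, boundary $H^s$ estimates for
\[
(L+\partial_{pp})\partial_p^i\psi=\partial_p^iR+\partial_p^{i+2}\psi
\]
and the Sobolev embedding now give the claim.
\end{proof}

\subsection{Improvement of approximation}

Fix a small $\delta_0>0$, discard finitely many $l$, and write $G=G_l$, $w=w_l$. Let $q\in\{t=0\}$ with $|q|\le\delta_0$. For a polynomial $P$, put $a_P=\partial_SG(D^2P,DP,X)$. Given $r>0$, let $\Xi$ be the upper triangular matrix with positive diagonal such that
\[
\Xi\Xi^T=a_P(q)+r^2I,\qquad\text{and set}\qquad X=q+r\Xi Y,\quad \cE=q+r\Xi B_1 .
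\]
This change of variables preserves the half-space, and $B_{r^2}(q)\subset\cE\subset B_{Cr}(q)$. We also use $p,z,t$ for the components of $Y$. We consider only polynomials with
\begin{equation}\label{eq:P}
\deg P\le K,\qquad P=0\ \text{on }\{t=0\},\qquad\|P\|_{C^5(\cE)}\le\delta_0 .
\end{equation}
In the variable $Y$, the linearization at $P$, multiplied by $r^2$, has coefficients
\[
\tilde a=\Xi^{-1}a_P\Xi^{-T},\qquad\tilde b=r\Xi^{-1}\partial_\eta G(D^2P,DP,X).
\]

\begin{lemma}\label{lem:coefficients}
Fix $K$, and take any sequence of such data $(l,q,P,r)$ with $r\to0$. Along a subsequence, $\tilde a^{ij}\partial_{ij}+\tilde b^i\partial_i$ converges in $C^\infty(\ov B_1)$ to an operator as in Lemma~\ref{lem:linear}, with $\Lambda$ independent of the sequence. The limit is elliptic in $B_1^+\setminus\Pi$, where $\Pi$ is an affine subspace of codimension two parallel to the $p$-axis.
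\end{lemma}

\begin{proof}
Let $m=\Xi_{11}$. By (H2), the lower block of $\Xi$ and its inverse are bounded. The first row of $\Xi^{-1}$ is $e/m$, where $e$ is bounded and has first component $1$. The other rows are bounded. From $\Xi^Te=me_1$ we get
\[
r\le m\le C,\qquad e\cdot a_P(q)e\le m^2,\qquad\tilde a(0)=I-r^2\Xi^{-1}\Xi^{-T}.
\]
The function $e\cdot\partial_SG\,e$ is nonnegative on $\cU$ and has bounded second derivatives. Near the center of $\cU$, its gradient is thus bounded by a multiple of its square root. Hence $|D(e\cdot a_Pe)(q)|\le Cm$.

By \eqref{eq:P} and the equivalence of norms on polynomials, all $Y$-derivatives of $a_P$ of order at least three are $O(r^3)$. So $\tilde a$ differs from its second order Taylor polynomial by $O(r)$ in every $C^j$ norm. Each $Y$-derivative contributes a factor $r$, and a derivative in $Y_1$ contributes $rm$. It follows that, up to $O(r)$:
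\begin{itemize}
\item the coefficients do not depend on $Y_1$, and the lower block of $\tilde a$ is $I$;
\item $\tilde a^{11}$ is quadratic and the other $\tilde a^{1j}$ are affine;
\item $\tilde b$ is a constant multiple of $e_1$.
\end{itemize}
Moreover $\tilde a-I$ and $\tilde b$ are $O(r/m)$.

Pass to a subsequence with $r/m\to\tau$ and $\tilde a\to a$. If $\tau$ is below a fixed threshold, then $a\ge I/2$ and we are done. Otherwise use $\det\tilde a=\det a_P/(\det\Xi)^2$, where $\det\Xi$ is comparable to $m$. The first alternative in (H3) gives $\det a\ge c\tau^2t^2$.

Under the second alternative, $D^2(\det a_P)(q)$ is close to a fixed nonnegative form in $z$ of rank at least two, because $\delta_0$ is small and $l$ is large. Then $D^2\det a\ge c\tau^2$ on a two-dimensional subspace. The zeros of the nonnegative quadratic polynomial $\det a$ in $B_1$ are critical points, so they lie in a subspace $\Pi$ as stated.
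\end{proof}

Let $E=E(n,K)$. We call $P$ an \emph{$(r,\eps)$-approximation} if
\[
|w-P|\le\eps\ \text{ in }\cE^+,\qquad
\bigl\|r^2G[P](q+r\Xi\,\cdot)\bigr\|_{C^E(B_1)}\le\eps .
\]

\begin{lemma}\label{lem:improve}
For each $K\ge12$ there are $\theta\in(0,1/4)$, $r_K$ and $C_K$, independent of $l$ and $q$, with the following property. Let $r\le r_K$ and $\eps\le r^{12}$, and let $P$ be an $(r,\eps)$-approximation satisfying \eqref{eq:P}. Then there is a $(\theta r,\theta^K\eps)$-approximation $P'$, of degree at most $K$ and vanishing on $\{t=0\}$, whose ellipsoid lies in $\cE$ and which satisfies
\begin{equation}\label{eq:increment}
|D^j(P'-P)|\le C_K\eps r^{-2j}\quad\text{in }\cE\qquad(j\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Take any sequence of such data with $r_i\to0$. It suffices to obtain the conclusion along a subsequence, with $\theta$ and $C_K$ independent of the sequence. The functions $\psi_i(Y)=(w-P)(X)/\eps$ satisfy $|\psi_i|\le1$. They are contact solutions for
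\begin{align*}
\cF_i(S,\eta,Y)&=\frac{r^2}{\eps}G\Bigl(D^2P+\frac\eps{r^2}\Xi^{-T}S\Xi^{-1},\,DP+\frac\eps r\Xi^{-T}\eta,\,X\Bigr)\\
&=R_i+\tr(\tilde aS)+\tilde b\cdot\eta+O(\eps r^{-6}).
\end{align*}
Here $\|R_i\|_{C^E}\le1$, and the error bound holds locally in every $C^j$ norm. We may assume that $R_i\to R$ in $C^{E-1}$. Let $L$ and $\Pi$ be given by Lemma~\ref{lem:coefficients}.

Write $Y=(y,t)$. Comparison with $\pm(A|y-y_0|^2+A'(2t-t^2))$, where $1\ll A\ll A'$, gives $|\psi_i|\le Ct$ in $B_{3/4}^+$. By Lemma~\ref{lem:interior}, a subsequence converges in $C^2_{\rm loc}(B_1^+\setminus\Pi)$ to a bounded solution of $L\psi+R=0$.

We next remove $\Pi$. Let $d$ be the distance to $\Pi$, and let $\chi_\sigma$ be a fixed smooth function of $\log d/\log\sigma$ that vanishes for $d\le\sigma^2$ and equals one for $d\ge\sigma$. Both $D\chi_\sigma$ and $a^{ij}\partial_{ij}\chi_\sigma=\Delta_z\chi_\sigma$ tend to zero in $L^1(B_1)$ as $\sigma\to0$. So the equation holds in distributions across $\Pi$. Lemma~\ref{lem:linear} gives $\|\psi\|_{C^{K+1}(B_{1/2}^+)}\le C$.

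We claim that $\psi_i\to\psi$ uniformly in $B_{1/4}^+$. If not, then up to sign and a subsequence, $(\psi_i-\psi)(Y_i)\ge2\sigma>0$ with $Y_i\to Y_0\in\Pi^+$. Fix $s$ with $\ov B_s(Y_0)\subset B_{1/2}^+$, and set
\[
\varphi=\psi+2s^{-2}|Y-Y_0|^2-Ad^2 .
\]
Since $L(d^2)=4$, we have $L\varphi+R\le-1$ for large $A$. Choose $h$ with $Ah^2<\sigma$. For large $i$, $\psi_i-\varphi\le\sigma$ on the boundary of $B_s(Y_0)\cap\{d<h\}$, so $\psi_i-\varphi$ has an interior maximum. This violates the contact property.

Let $T$ be the Taylor polynomial of $\psi$ at $0$ of degree $K$. It vanishes on $\{t=0\}$. Put $P'(X)=P(X)+\eps T(Y)$. Then \eqref{eq:increment} holds, and $a_{P'}(q)-a_P(q)=O(\eps r^{-4})=o(r^2)$. For large $i$, the matrix $\Xi'$ attached to $P'$ and $\theta r$ therefore satisfies $\Xi'\Xi'^T\le\Xi\Xi^T$. So the new variable $Y'$ is mapped to $Y$ by a matrix of operator norm at most $\theta$. On the upper half of the new ellipsoid,
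\[
|w-P'|\le\eps\bigl(C\theta^{K+1}+o(1)\bigr).
\]
The new residual is $\eps\theta^2\cF_i[T]$. The functions $\cF_i[T]$ are bounded by $C$ in $C^E$ and converge in $C^{E-1}$ to $LT+R$. This limit equals $L(T-\psi)$ in $B_{1/2}^+$, so its derivatives of order at most $K-2$ vanish at $0$. Hence the $C^E$ norm of the new residual in the variable $Y'$ is also at most $\eps(C\theta^{K+1}+o(1))$. Choose $\theta$ with $C\theta\le1/2$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
First take $K=26$ and fix a small $r_0$. By (H1), for large $l$ the polynomial $P=0$ is an $(r_0,r_0^{26})$-approximation at every $q$. Fix such an $l$ and iterate Lemma~\ref{lem:improve}. By \eqref{eq:increment}, the $C^5$ norms of the increments sum to at most $Cr_0^2\le\delta_0/2$, so \eqref{eq:P} persists. We obtain $(r,r^{26})$-approximations for arbitrarily small $r$.

Now let $K>26$. The rescaled residuals just obtained are at most $r^{26}$, and they are bounded in every $C^j$ norm. By interpolation they are at most $C_Kr^{13}$ in $C^{E(n,K)}$. For a small $r_*$ we may thus restart the iteration with exponent $K$, from an $(r_*,r_*^{12})$-approximation. It yields $(r_j,Cr_j^K)$-approximations $P_j$, where $r_j=\theta^jr_*$. By \eqref{eq:increment}, the derivatives of $P_j$ of order less than $K/2$ are bounded on its ellipsoid, uniformly in $j$ and $q$.

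Fix $N\ge4$ and take $K=8N$. Let $X_0=q+de_n$ with $d$ small. Choose $j$ with $2d\le r_j^2\le Cd$, and write $P=P_j$. By (H2), $a:=a_P(X_0)\ge cd^2I$. The function
\[
\psi(Y)=d^{-K/2}(w-P)(X_0+d^3a^{1/2}Y)
\]
is bounded in $B_1$. It is a contact solution for the operator obtained by rescaling $d^{6-K/2}G$. Locally in $C^N$, this operator has principal coefficients $I+O(d)$, first order coefficients $O(d^2)$, residual $O(d^5)$, and nonlinear part $O(d^{K/2-10})$. It thus tends to the Laplacian as $d\to0$, uniformly in $q$. Lemma~\ref{lem:interior} bounds $D^N\psi(0)$, and so
\[
|D^Nw(X_0)|\le C+Cd^{K/2-4N}\le C .
\]
All derivatives of $w$ are therefore bounded on a half-neighborhood of the origin.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: uniform ellipticity}\label{sec:elliptic}

Since $\Delta u>0$, the Hopf lemma gives $u_\nu>0$ on $\partial\Omega$. Given $q\in\partial\Omega$, we use coordinates $x=(y,x_n)$ centered at $q$ in which $\Omega$ is locally $\{x_n>\rho(y)\}$, with
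\[
\rho(0)=0,\qquad D\rho(0)=0,\qquad B=D^2\rho(0)\in\Gamma_{k-1}.
\]

\subsection{A one-sided tangential estimate}

\begin{lemma}\label{lem:semiconcave}
There is $C$ such that, for all $q\in\partial\Omega$, all unit vectors $e$ tangent at $q$, and all small $d>0$,
\[
u_{ee}(q-d\nu)\le u_\nu(q)\,\II_q(e,e)+Cd .
\]
\end{lemma}

\begin{proof}
All constants will be uniform in $q$. Put $\tau=x_n-\rho(y)$. Near $0$ we have $u=-\tau A$ with $A$ Lipschitz. The field
\[
T=e+(Be\cdot y)e_n-x_nBe
\]
generates rigid motions $\Phi_s$ and satisfies $T\tau=O(|x|^2)$. Hence $T^2\tau=\ell(x)+O(|x|^2)$ with $\ell$ linear. For a function $g$, write $g_\pm=g\circ\Phi_{\pm s}$ and $\delta_sg=g_++g_--2g$. Fix a small $\delta$, and let
\[
D_s=\{x\in\Omega\cap B_\delta:\Phi_{\pm s}x\in\Omega\}.
\]
Since $u\in C^{1,1}(\ov\Omega)$, we have $|\delta_su|\le Cs^2$ on $\ov D_s$.

On $\partial D_s\cap B_\delta$, one of $\tau,\tau_+,\tau_-$ vanishes, so $\tau_\pm\le Cs(|x|^2+s^2)$. The identity
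\[
\delta_su=-A\delta_s\tau-\tau_+(A_+-A)-\tau_-(A_--A)
\]
then gives $s^{-2}\delta_su\le-A(0)\ell+C_1(|x|^2+s^2)$. After enlarging $C_1$, this holds on all of $\partial D_s$.

Let $\varrho=-\tau+K\tau^2$, with $K$ so large that $D^2\varrho(0)=\diag(B,2K)\in\Gamma_k$. If $\delta$ was chosen small enough, then $\varrho\le0$ and $D^2\varrho-cI\in\Gamma_k$ in $\Omega\cap B_\delta$. Put $\beta=A(0)\ell-C_1|x|^2+C_2\varrho$. At an interior maximum of $\delta_su+s^2\beta$ we would have $2D^2u\ge D^2u_++D^2u_-+s^2D^2\beta$. Superadditivity of $\sigma_k^{1/k}$ and \eqref{eq:eigen} would give
\[
\lambda^{1/k}\delta_su\ge s^2\sigma_k^{1/k}(D^2\beta),
\]
which fails for large $C_2$. So $\delta_su+s^2\beta\le C_1s^4$ in $D_s$, and letting $s\to0$ gives $T^2u\le-\beta$. At $x=de_n$ we have $\beta=O(d)$ and $T^2u=u_{ee}-u_\nu(q)Be\cdot e+O(d)$.
\end{proof}

Fix $q$ and normalize $u_\nu(q)=1$. For $X=(y,t)$ near $0$ with $t\ge0$, define $v$ by
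\[
u(\Psi(X))=-t,\qquad\Psi(y,t)=(y,t+v(y,t)).
\]
Then $v$ is $C^{1,1}$ up to $\{t=0\}$ and smooth for $t>0$. Also $v(y,0)=\rho(y)$ and $Dv(0)=0$. Differentiating twice gives $J^TD^2vJ=(1+v_t)D^2u\circ\Psi$, where $J=J(Dv)=(I+e_nDv^T)^{-1}$. Therefore
\begin{equation}\label{eq:v}
J^TD^2vJ\in\Gamma_k,\qquad\sigma_k(J^TD^2vJ)=\lambda t^k(1+v_t)^k .
\end{equation}
If $v$ is smooth up to $\{t=0\}$ near $0$, then $u$ is smooth near $q$.

The function $\phi(y)=v_t(y,0)$ satisfies $1+\phi=\sqrt{1+|D\rho|^2}/u_\nu$. For a unit vector $e\in\R^{n-1}$ we have $v_{ee}=(1+v_t)u_{\hat e\hat e}$, where $\hat e=e+\rho_e(y)e_n+O(t)$. The boundary point nearest to $\Psi(X)$ is within $O(t)$ of $(y,\rho(y))$. So Lemma~\ref{lem:semiconcave} becomes
\begin{equation}\label{eq:semi}
D_y^2v\le D^2\rho(y)+CtI .
\end{equation}
It follows that $\phi=\lim_{t\to0}(v-\rho)/t$ is semiconcave. Hence
\[
\phi_0(y)=\lim_{r\downarrow0}\phi(ry)/r=-u_\nu'(q;y)
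\]
exists locally uniformly, and it is concave and positively homogeneous.

\subsection{The half-space limits}

Every sequence of dilations $r^{-2}v(rX)$ with $r\to0$ has a subsequence converging in $C^1_{\rm loc}(\{t\ge0\})$. Let $V$ be such a \emph{half-space limit}. It has bounded Hessian, and
\begin{equation}\label{eq:V}
V-\tfrac12By\cdot y\ \text{ is concave in }y,\qquad
\bigl|V-\tfrac12By\cdot y-t\phi_0(y)\bigr|\le Ct^2 .
\end{equation}
By \eqref{eq:v} and the convexity of $\Gamma_k$, we have $D^2V\in\ov\Gamma_k$ almost everywhere. Also by \eqref{eq:v}, no quadratic polynomial with Hessian in $\Gamma_k$ touches $V$ from below at an interior point. Both properties survive further limits with bounded Hessians. Together they give $\sigma_k(D^2V)=0$ almost everywhere.

Let $Q_b(X)=\frac12X\cdot M_bX$, with $M_b$ as in Lemma~\ref{lem:block}.

\begin{lemma}\label{lem:upper}
If $\phi_0$ is differentiable at $y_0$ and $b=D\phi_0(y_0)$, then $V\le Q_b$.
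\end{lemma}

\begin{proof}
Put $h_s(y,t)=(V-Q_b)(y+sy_0,t)$. By homogeneity, $\phi_0(y+sy_0)-b\cdot(y+sy_0)\to0$ as $s\to\infty$. The function $Q_b+h_s$ differs from a translate of $V$ by an affine function. So along a sequence $s\to\infty$ we have $h_s\to h$, where $|h|\le Ct^2$ and $\sigma_k(M_b+D^2h)=0$ almost everywhere.

For fixed $t$, the function $h$ is bounded and concave in $y$, so $h=h(t)$. The equation now reads $\sigma_{k-1}(B)h''=0$, and hence $h=0$. For fixed $X$, the function $s\mapsto h_s(X)$ is concave and tends to $0$ along a sequence $s\to\infty$. It is therefore nondecreasing, and $h_0\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $q\notin\Sigma$. Then either $\rank B\ge k$, or some gradient $b$ of $\phi_0$ is not orthogonal to $\ker B$. By Lemmas~\ref{lem:block} and~\ref{lem:upper}, there is $b$ with $V\le Q_b$ and $F(M_b)>0$. By \eqref{eq:garding} and Euler's identity,
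\[
\tr\bigl(F(M_b)D^2(V-Q_b)\bigr)\ge0 .
\]
This operator is elliptic and has constant coefficients. Since $V-Q_b$ and its gradient vanish at $0$, the Hopf lemma gives $V=Q_b$.

Let $r=r_l$ be the sequence defining $V$, and put
\[
\Phi_l=Q_b+r^{-2}\rho(ry)-\tfrac12By\cdot y,\qquad w_l=r^{-2}v(rX)-\Phi_l .
\]
Then $w_l\to0$ uniformly near $0$, $w_l=0$ on $\{t=0\}$, and $\Phi_l\to Q_b$ smoothly. With $\hat\eta=r(\eta+D\Phi_l)$, define
\[
G_l(S,\eta,X)=\sigma_k\bigl(J(\hat\eta)^T(S+D^2\Phi_l)J(\hat\eta)\bigr)-\lambda r^kt^k(1+\hat\eta_n)^k .
\]
These operators converge to $\sigma_k(M_b+S)$, so they are uniformly elliptic on a small ball $\cU$. On $\cU$ the argument of $\sigma_k$ has its tangential block in $\Gamma_{k-1}$. By Lemma~\ref{lem:block}, it lies in $\Gamma_k$ whenever $\sigma_k>0$. Thus \eqref{eq:v} and monotonicity show that $w_l$ is a contact solution. By Theorem~\ref{thm:pert}, $u$ is smooth near $q$. Since $D^2u(q)=M_b$, the tensor $F(D^2u)$ is uniformly positive definite near $q$.

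Now let $q\in\Sigma$. The concave function $\phi_0$ vanishes on $\ker B$, so it is invariant under translations in $\ker B$. By \eqref{eq:V}, the same is true of $V$. Thus $V$ is a function of $k$ variables with $D^2V\in\ov\Gamma_k$ and $\sigma_k(D^2V)=0$. So $V$ is convex, and
\begin{equation}\label{eq:convex}
V\ge0,\qquad\rank D^2V\le k-1\ \text{ almost everywhere}.
\end{equation}
Suppose that $F(D^2u)\ge\theta I$ near $q$ with $\theta>0$. By Lemma~\ref{lem:block}(ii) and compactness, the trace of $D^2u$ on every subspace of dimension $n-k+1$ is at least some $c>0$ near $q$. This convex condition passes to the weak limit $D^2V$, contradicting \eqref{eq:convex}.
\end{proof}

Corollary~\ref{cor:rank} follows by compactness, because $\Sigma$ is then empty.

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:two}

It remains to prove smoothness at $q\in\Sigma$ when $k=2$. After dilating $\Omega$, we may assume that $B=\diag(1,0,\dots,0)$. From now on $x$ denotes the first coordinate. We write
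\[
y=(x,\zeta),\qquad z=(\zeta,t),\qquad Z_r=\{|\zeta|\le r,\ 0\le t\le r\},\qquad\xi=-\phi_0(e_1).
\]

\subsection{Rescaling and the partial Legendre transform}

By \eqref{eq:semi}, $D_\zeta^2v\le C|X|I$. By \eqref{eq:v}, the matrix $D^2v+C|X|I$ lies in $\Gamma_2$, so it has positive trace on every hyperplane. Hence
\begin{equation}\label{eq:almostconvex}
D_\zeta^2v\le C|X|I,\qquad D^2_{(x,t)}v\ge-C|X|I .
\end{equation}
Since $|v_x-x|\le C(t+|y|^2)$, there are $R>1$ and $\delta>0$ such that $v_x/x\ge1/2$ for $R|z|<|x|\le\delta$. Let
\[
m(z)=\min_{|x|\le\delta}v(x,z),\qquad\mu(r)=r+r^{-2}\max_{Z_r}|m| .
\]
Lemma~\ref{lem:upper} with $y_0=e_1$, together with \eqref{eq:convex}, gives $0\le V\le\frac12(x-\xi t)^2$ for every half-space limit. So $\mu(r)\to0$ as $r\to0$.

Let $\theta\in(0,1)$ be a constant to be fixed later. Because $\mu(r)\ge r$, there are $r_l\to0$ with
\begin{equation}\label{eq:doubling}
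\mu(\theta r_l)\ge\theta^2\mu(r_l).
\end{equation}
Put $\mu_l=\mu(r_l)$ and $\eps_l=r_l/\mu_l$. We may assume that $\eps_l\to\eps\in[0,1]$. For $z\in Z_1$ define
\[
v_l(X)=\frac{v(r_lX)}{\mu_lr_l^2}+\frac{\kappa\eps_l}2x^2,\qquad
w_l(p,z)=\max_{|x|\le2R}\{px-v_l(x,z)\}.
\]
By \eqref{eq:almostconvex}, we can fix $\kappa$ so that $v_l+\frac12\kappa\eps_lt^2$ is uniformly convex in $(x,t)$ and $v_l-\frac12\kappa\eps_l|\zeta|^2$ is concave in $\zeta$. For $|p|\le1/\mu_l$, the maximum is attained at a unique interior point $x=\partial_pw_l$. There $w_l$ is $C^1$, and it is smooth for $t>0$. Partial minimization preserves convexity, so $w_l-\frac12\kappa t^2$ is concave in $t$. Also $w_l+\frac12\kappa|\zeta|^2$ is convex in $\zeta$, and
\begin{equation}\label{eq:normalization}
w_l(0,z)=-\frac{m(r_lz)}{\mu_lr_l^2}+O(\eps_l).
\end{equation}

Next consider the boundary values $g_l(p,\zeta)=w_l(p,\zeta,0)$. Write $\rho(ry)=\frac12r^2x^2+r^3\rho_3(y;r)$ with $\rho_3$ smooth. On $\{t=0\}$ the maximizer is $x=\mu_l\hat x$, where
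\[
p=(1+\kappa r_l)\hat x+\eps_l\,\partial_x\rho_3(\mu_l\hat x,\zeta;r_l).
\]
By the implicit function theorem, $g_l\to g(\zeta):=-\eps\rho_3(0,\zeta;0)$ in $C^\infty_{\rm loc}$, and
\begin{equation}\label{eq:gpp}
\partial_pg_l(0)=0,\qquad\partial_{pp}g_l(0)>0 .
\end{equation}
The limit $g$ is a polynomial of degree at most three. Set
\[
\psi_l=w_l-g_l-\xi tp ,
\]
so that $\psi_l=0$ on $\{t=0\}$. At $z=0$ we have $\hat x\to p$ and $\partial_tw_l=-\phi(\mu_lr_l\hat xe_1)/(\mu_lr_l)$. Therefore
\begin{equation}\label{eq:neumann}
\partial_t\psi_l(p,0)\longrightarrow0\qquad\text{for each }p\ge0 .
\end{equation}

Let $(p_l,z_l)$ be a bounded sequence with maximizers $x_l$. Then
\[
r_l^{-1}v_x(r_lx_l,r_lz_l)=\mu_lp_l-\kappa r_lx_l\to0 .
\]
So any limit point $(x,z)$ satisfies $V_x(x,z)=0$ for some half-space limit $V$. By \eqref{eq:V}, the concave function $x\mapsto V-x^2/2$ has slope at least $-\xi t$. Hence $x\le\xi t$. This shows that $\partial_p\psi_l\le o(1)$, uniformly on bounded sets.

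The functions $\psi_l$ are locally bounded, Lipschitz in $p$, semiconvex in $\zeta$ and semiconcave in $t$, uniformly in $l$. Along a subsequence they converge locally uniformly in $\R\times\operatorname{int}Z_1$ to a function $\psi$ that is nonincreasing in $p$. By \eqref{eq:normalization}, there is $C_0$, independent of $\theta$ and of the sequence, such that for every $P$
\begin{equation}\label{eq:C0}
\psi_l\le C_0\quad\text{on }[0,P]\times Z_1\quad\text{for large }l .
\end{equation}

We now write the equation. With $\eta=(\eta_p,\eta_z)$, let $G_l(S,\eta,p,z)$ be the function \eqref{eq:G}, with $\kappa\eps_l$ in place of $\kappa$ and
\[
J=J\bigl(\mu_lr_l(p-\kappa\eps_l\eta_p,-\eta_z)\bigr),\qquad
f=\lambda\eps_l^2t^2(1-\mu_lr_l\eta_t)^2 .
\]
For $\eta=Dw_l$, the Legendre identities give $M(D^2w_l)=\mu_l^{-1}J^TD^2vJ$. By \eqref{eq:v}, Lemma~\ref{lem:legendre}(i) applies with $S^*=D^2w_l$. The operators $G_l$ converge locally smoothly to an operator $G_\infty$, for which $J=I$ and $f=\lambda\eps^2t^2$. For $h=h(z)$, formula \eqref{eq:G} gives
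\begin{equation}\label{eq:cL}
G_\infty[g+\xi tp+h]=\cL h:=h_{tt}+(1+\xi^2)\Delta_\zeta(h+g)+\kappa\eps\xi^2 .
\end{equation}

This provides two comparison statements. In both, $D$ is a bounded open subset of $\R\times Z_1$, the test functions belong to $C^2(\ov D)$, and $l$ is taken large last.
\begin{enumerate}
\item[(C1)] Suppose $\cL h<0$ on $\ov D$. If $\sigma>0$ is small, independently of $p_0$, then $\psi_l-h-\sigma(p-p_0)^2$ has no local maximum in $D$. The symmetric statement holds if $\cL h>0$.
\item[(C2)] Suppose $\cL h=0$, let $L$ be the linearization of $G_\infty$ at $g+\xi tp+h$, and let $L\beta>0$ on $\ov D$. If $\sigma>0$ is small, then $\psi_l-h-\sigma\beta$ has no local minimum in $D$.
\end{enumerate}
Indeed, in each case the test function for $w_l$ has small second derivative in $p$, and $G_l$ has a strict sign on it. So Lemma~\ref{lem:legendre}(i) excludes the contact.

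\subsection{Classification of the limit}

\begin{proposition}\label{prop:limit}
There is $s\in(0,1/2]$, independent of $\theta$, such that the following holds for $\theta=s/2$. The functions $\psi_l$ converge uniformly on $[-1,1]\times Z_{s/2}$ to a function $H(z)$. It vanishes on $\{t=0\}$ and extends to a smooth solution of $\cL H=0$ in a full neighborhood of $0$. If $\eps=0$, then $D^2H(0)$ and $D^3H(0)$ are not both zero.
\end{proposition}

\begin{proof}
Define $H(z)=\lim_{p\to\infty}\psi(p,z)\in[-\infty,C_0]$. Then $\psi\ge H$.

\medskip\noindent\emph{Finiteness of $H$.}
Let $h=4(C_0+1)|\zeta|^2-t-At^2$, with $A$ so large that $\cL h<0$ on $Z_1$ for all $\eps\in[0,1]$. Fix $s\le1/2$ with $s+As^2\le1$. Suppose that $H(\zeta_0,t_0)=-\infty$ with $t_0\le s$. The functions $\psi(p,\cdot,t_0)$, $p\ge0$, are uniformly semiconvex and bounded above. Hence they tend to $-\infty$ uniformly on $\{|\zeta|\le1/2\}$.

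Take $\sigma$ from (C1) and $P$ with $\sigma P^2=C_0+1$. For large $p_0$ and $l$, \eqref{eq:C0} gives $\psi_l\le h+\sigma(p-p_0)^2$ on the boundary of
\[
\{|p-p_0|<P,\ |\zeta|<1/2,\ 0<t<t_0\}.
\]
By (C1), this holds inside as well. So $\partial_t\psi_l(p_0,0)\le-1$, contrary to \eqref{eq:neumann}.

In particular $H(\cdot,s)$ is finite and semiconvex, and so is locally bounded. Semiconcavity in $t$ now gives a constant $C$ such that, for every $P$,
\begin{equation}\label{eq:lower}
\psi_l\ge-Ct\quad\text{on }[-P,P]\times Z_s\quad\text{for large }l .
\end{equation}

\medskip\noindent\emph{The equation for $H$.}
For $|\zeta_0|\le s$, apply (C1) in the same way with $h=4C_0|\zeta-\zeta_0|^2+A(2t-t^2)$ and large $A$, on $\{|\zeta-\zeta_0|<1/2,\ 0<t<1\}$. This gives $p_1$ such that, for every $P$,
\begin{equation}\label{eq:upper}
\psi_l\le2At\quad\text{on }[p_1,P]\times Z_s\quad\text{for large }l .
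\end{equation}
Thus $|H|\le Ct$. Being semiconvex in $\zeta$ and semiconcave in $t$, the function $H$ is continuous in $\operatorname{int}Z_s$. By Dini's theorem, $\psi(p,\cdot)\to H$ locally uniformly there. By (C1), $H$ is a viscosity solution of $\cL H=0$. So $H+\frac12t^2\bigl((1+\xi^2)\Delta g+\kappa\eps\xi^2\bigr)$ is annihilated by
\[
L_0=\partial_{tt}+(1+\xi^2)\Delta_\zeta ,
\]
and it extends across $\{t=0\}$ by odd reflection.

We claim that $H_t(0)\ge0$. Let $\beta=t+|\zeta|^2-At^2$ with $L_0\beta<0$, and choose $s'<s$ such that $\beta>0$ on $Z_{s'}\setminus\{0\}$. For $\sigma'>0$, apply (C1) to $h=H+\sigma'\beta$ on $\{|p-p_0|<P\}\times\operatorname{int}Z_{s'}$. Take $P$, $p_0$ and $l$ large, in this order. The boundary inequality then follows from \eqref{eq:C0}, \eqref{eq:upper} and the convergence to $H$. We obtain $\partial_t\psi_l(p_0,0)\le H_t(0)+\sigma'$, and \eqref{eq:neumann} proves the claim.

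If $\eps=0$, then $g=0$, $L_0H=0$, and $H$ is convex in $\zeta$. So $\Delta_\zeta H$ is a nonnegative solution of $L_0$ that vanishes on $\{t=0\}$. If it is not identically zero, then it is positive in $\operatorname{int}Z_s$, and $\partial_t\Delta_\zeta H(0)>0$ by the Hopf lemma. If it is identically zero, then $D_\zeta^2H=0$ and $H_{tt}=0$, so $D^2H$ is constant. One of the following cases must therefore occur:
\begin{enumerate}
\item[(A)] $\eps>0$; or $\eps=0$, $D^2H$ has no zero in $\operatorname{int}Z_s$, and $(D^2H(0),D^3H(0))\ne0$;
\item[(B)] $\eps=0$ and $H=H_t(0)\,t\ge0$.
\end{enumerate}

\medskip\noindent\emph{Case \textup{(A)}.}
By Lemma~\ref{lem:legendre}(ii), the linearization $L$ at $g+\xi tp+H$ is elliptic in $\R\times\operatorname{int}Z_s$. By (C2), the usual barrier proof of the strong maximum principle applies to $\psi-H\ge0$. So either $\psi\equiv H$ or $\psi>H$ in that set.

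Suppose that $\psi>H$. On $D=(-1,1)\times\operatorname{int}Z_{s/2}$ take
\begin{equation}\label{eq:hopf}
\beta=t+At^2-|\zeta|^2-A_1p^2,
\end{equation}
with $A_1=1$ and $A$ so large that $L\beta>0$. The part of $\partial D\setminus\{0\}$ where $\beta\ge0$ is a compact subset of $\{t>0\}$. Together with \eqref{eq:lower}, this gives $\psi_l\ge H+\sigma\beta$ on $\partial D$ for small $\sigma$ and large $l$. By (C2), the inequality holds in $D$. Then $\partial_t\psi_l(0)\ge H_t(0)+\sigma\ge\sigma$, contrary to \eqref{eq:neumann}. Hence $\psi\equiv H$.

The convergence is uniform up to $\{t=0\}$. The bound from below is \eqref{eq:lower}. For the bound from above, fix a small $\tau$ and let $t\le\tau$. Semiconcavity gives
\begin{equation}\label{eq:extrapolate}
\psi_l(\cdot,t)\le2\psi_l(\cdot,t+\tau)-\psi_l(\cdot,t+2\tau)+C\tau^2\le C\tau+o(1).
\end{equation}

\medskip\noindent\emph{Case \textup{(B)} does not occur.}
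Here $\psi\ge0$, and we use (C2) with $h=0$. The linearization is $L_0$, which contains no $p$-derivatives. So we may subtract $A_1p^2$ from any barrier, with $A_1$ arbitrarily large. This confines the set where the barrier is nonnegative to an arbitrarily small neighborhood of $\{p=0\}$.

With this modification, the proof of the strong maximum principle shows that $\psi(0,\cdot)$ is either positive or identically zero in $\operatorname{int}Z_s$. The barrier \eqref{eq:hopf} with large $A_1$ excludes positivity, as in case (A). By \eqref{eq:lower} and \eqref{eq:extrapolate}, $\psi_l(0,\cdot)\to0$ uniformly on $Z_{s/2}=Z_\theta$. But $\eps_l\to0$, so \eqref{eq:normalization} and \eqref{eq:doubling} give
\[
\max_{Z_\theta}|\psi_l(0,\cdot)|=\theta^2\frac{\mu(\theta r_l)}{\mu_l}+o(1)\ge\theta^4+o(1).
\]
This is a contradiction.
\end{proof}

\subsection{Smoothness at the degenerate points}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
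Let $\Phi_l=g_l+\xi tp+H$. By Proposition~\ref{prop:limit}, $w_l-\Phi_l$ tends to zero uniformly near the origin and vanishes on $\{t=0\}$. On a small ball $\cU$ define
\[
\widehat G_l(S,\eta,X)=\frac{G_l}{\partial_{S_{nn}}G_l}\bigl(D^2\Phi_l+S,\,D\Phi_l+\eta,\,X\bigr),\qquad X=(p,z).
\]
By Lemma~\ref{lem:legendre}, the denominator is bounded below and $w_l-\Phi_l$ is a contact solution. The operators converge smoothly, and (H1) is the equation $\cL H=0$.

Since $\sigma_2$ is affine along rank-one directions, $G_l$ is affine in $S_{nn}$. So $\widehat G_l$ equals $S_{nn}$ plus a function of the other variables. Its derivative $\partial_S\widehat G_l$ may thus be computed at the value of $S_{nn}$ where $G_l=0$. Lemma~\ref{lem:legendre}(ii) now gives (H2) with $c_l=c\eps_l^2$.

If $\eps>0$, the first alternative in (H3) holds. If $\eps=0$, Lemma~\ref{lem:legendre}(ii) shows that $\det\partial_S\widehat G_\infty(0,0,X)$ is a function of $z$ comparable to $|D^2H(z)|^2$. When $D^2H(0)\ne0$, we shrink $\cU$ and obtain the first alternative again. When $D^2H(0)=0$, the cubic Taylor term of $H$ is nonzero and is annihilated by $L_0$. It cannot then be a function of a single linear form. Hence the linear part of $z\mapsto D^2H(z)$ has rank at least two, which is the second alternative.

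By Theorem~\ref{thm:pert}, some $w_l$ is smooth up to $\{t=0\}$ near the origin. By \eqref{eq:gpp}, the map $(p,z)\mapsto(\partial_pw_l,z)$ is a smooth local diffeomorphism of the closed half-space that fixes $0$. Therefore $v_l=px-w_l$ is smooth near $0$, and $u$ is smooth near $q$. Part (i) covers the boundary points outside $\Sigma$.
\end{proof}

\begin{remark}\label{rem:open}
For $k\ge3$, the Legendre transform at a point of $\Sigma$ involves $k-1$ variables. The right-hand side then enters through the term $t^k\det D_p^2w$, whose linearization vanishes at $D_p^2w=0$. The lower bound $\det a\ge cf$ of Lemma~\ref{lem:legendre} is lost, and the argument of this section does not apply. Whether $u$ is smooth at points of $\Sigma$ for $3\le k<n$ remains open.
\end{remark}

\end{document}
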